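\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hr}{\hat\rho}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{The Convergence Rate of Proportional Response\\ in Gross Substitutes Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheung, Cole and Tao proved that proportional response converges in Fisher markets with gross substitutes utilities and normal goods. Their rate concerns the time-averaged prices, and amounts to an error of $O(T^{-1/2})$ in norm. Under the same assumptions, we prove that the prices of round $T$ itself have relative error $O(\log T/T)$. The bound is uniform over utility functions, and its order is attained in a fixed market with two buyers and two goods. Convergence is geometric if the equilibrium is interior and demand is locally Lipschitz. Finally, we show that the normal goods assumption cannot be dropped: without it, the prices can fail to reach equilibrium from almost every starting point.
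\end{abstract}

\section{Introduction}

In a Fisher market, buyers with fixed budgets compete for divisible goods, and a competitive equilibrium prices the goods so that demand meets supply. Can the buyers find these prices without a coordinator, and how long does it take them? Proportional response (PR) is one of the simplest proposed mechanisms. Each good is divided in proportion to the bids on it, and each buyer then divides her budget in proportion to the value she obtained from each good.

PR was first analyzed by Wu and Zhang~\cite{WZ} and, for Fisher markets with linear and CES utilities, by Zhang~\cite{Zhang}. For these utilities it is mirror descent on a convex program~\cite{BDX,CCT18}, which yields rates for the last iterate. Cheung, Cole and Tao~\cite{CCT25} extended PR to gross substitutes (GS) utilities, for which no such program is used. Assuming that goods are normal, they proved that prices and allocations converge. They also proved that the KL divergence between the equilibrium prices and the \emph{average} of the first $T$ price vectors is $O(1/T)$. By Pinsker's inequality, this is an error of $O(T^{-1/2})$ in norm. They give no rate for the prices that the buyers actually face.

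\paragraph{Our contributions.} We determine the worst-case order of that rate.
\begin{enumerate}
\item Under the assumptions of \cite{CCT25}, every price in round $T$ has relative error $O(\log T/T)$ (Theorem~\ref{thm:main}). The KL divergence of the last iterate is therefore $O(\log^2T/T^2)$. The utilities enter the bound only through the logarithm of the smallest equilibrium price.
\item The factor $\log T$ is necessary, already in one fixed $2\times2$ market (Theorem~\ref{thm:lower}).
\item Convergence is geometric if the equilibrium allocation is positive and demand is Lipschitz near the equilibrium (Theorem~\ref{thm:linear}). This gives one answer to the question in \cite{CCT25} about linear convergence beyond CES utilities.
\item GS alone does not guarantee convergence (Theorem~\ref{thm:inferior}).
\end{enumerate}
The constant in our upper bound depends on the numbers of buyers and goods. It comes from a compactness argument, and we do not estimate it. The weaker rate of \cite{CCT25} has an explicit constant.

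Our proof writes a round of PR as a series of moves. Each move rescales a set of bids so that their total approaches its total in a reference state. The reference can be the equilibrium or any other round. We show that such moves cannot go around in circles. With the equilibrium as the reference, this bounds the distance traveled by the logarithms of the allocations. With earlier rounds as references, it shows that their speed never grows by more than a constant factor. Together these bound the final speed, which in turn bounds the price error.

\paragraph{Further Related Work.}
For linear utilities, the $O(1/T)$ objective gap of \cite{BDX} gives a last-iterate price error of $O(T^{-1/2})$ in norm; see also \cite{GK}. PR has been studied in exchange markets \cite{BDR,CCT25}, and Tao, Xing and Zheng~\cite{TXZ} extend the convergence theorem for GS utilities to markets with production. Wang~\cite{Wang1,Wang2} proved rates $O(\log T/T)$ and $O(1/T)$ for the Sinkhorn algorithm, which alternates two fixed families of rescalings.

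Several of our tools have precedents. Lemma~\ref{lem:threshold} is distilled from the price adjustment argument of \cite{CCT25}. Using an earlier iterate as the reference is an idea of Shamir and Zhang~\cite{SZ}. Lemma~\ref{lem:linear} is related to the boundedness theorem of Meshulam~\cite{Mes} and the finite length theorem of G\"unt\"urk and Thao~\cite{GT} for products of projections, and to the invariant sets of Dupuis and Ishii~\cite{DI}. We need it uniformly over diagonal weights, in the spirit of Stewart~\cite{Ste}, and prove it from scratch.

\paragraph{Roadmap} Section~\ref{sec:setting} describes the markets. Section~\ref{sec:pr} states and proves the rates. Section~\ref{sec:inferior} treats markets in which some goods are not normal.

\paragraph{Notations}
An \emph{edge} is a buyer--good pair $e=(i,j)$. The set of edges is $E$, and $N=|E|$. A vector indexed by goods is also read as a vector on edges, with $p_{(i,j)}=p_j$. Products, quotients and logarithms of vectors are coordinatewise, $z(S)=\sum_{e\in S}z_e$, and $\|\cdot\|$ is the maximum norm. A \emph{direction} is a nonzero vector $c$ with entries in $\{0,\pm1\}$. We write $z[c]=\sum_e|c_e|z_e$, and $\partial_c$ for the one-sided derivative along $c$.

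\section{Setting of Fisher markets}\label{sec:setting}

There are $n$ buyers and $m$ goods, each in unit supply. Buyer $i$ has a budget $B_i>0$ and a utility function $U_i:\RR^m_{\ge0}\to\RR$. The unit of money does not affect the dynamics, and we take $\sum_iB_i=1$ except in the examples. The assumptions are those of \cite{CCT25}.

\begin{assumption}\label{as:1}
Each $U_i$ is continuous, strictly concave, strictly increasing, and differentiable at positive bundles.
\end{assumption}

\paragraph{Buyer Demand} At prices $p>0$ and budget $B$, buyer $i$ has a unique best affordable bundle $x_i^D(p,B)$. It costs exactly $B$.

\begin{assumption}\label{as:2}
For every buyer $i$ and good $j$:
\begin{itemize}
\item \textbf{Gross Substitutes:} if $p\le p'$ and $p_j=p'_j$, then $x^D_{ij}(p,B)\le x^D_{ij}(p',B)$.
\item \textbf{Normal Goods:} $x^D_{ij}(p,B)$ is nondecreasing in $B$.
\end{itemize}
\end{assumption}

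\paragraph{Corresponding Price} By the KKT conditions, a bundle $x_i>0$ is the demand of buyer $i$ at the positive price vector
$q_i(x_i)=B_i\nabla U_i(x_i)/\ip{x_i}{\nabla U_i(x_i)}$.

\paragraph{Fisher market equilibrium} An equilibrium is a pair $(x^*,p^*)$ with $p^*>0$, $x_i^*=x_i^D(p^*,B_i)$ for all $i$, and $\sum_ix^*_{ij}=1$ for all $j$. We fix one and put $b^*=p^*x^*$.

\section{Proportional Response Dynamics in Fisher markets}\label{sec:pr}

Starting from bids $b^0>0$ with $\sum_jb^0_{ij}=B_i$, PR computes
\[
p_j^t=\sum_ib^t_{ij},\qquad x^t=b^t/p^t,\qquad q_i^t=q_i(x_i^t),\qquad b^{t+1}=q^tx^t .
\]

\subsection{Convergence Results}

\begin{theorem}\label{thm:main}
For all $n,m$ there is a constant $C(n,m)$ with the following property. In every market with $n$ buyers and $m$ goods that satisfies Assumptions~\ref{as:1} and~\ref{as:2}, for all positive initial bids and all $T\ge2$,
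\[
\max_j\Big|\log\frac{p_j^T}{p_j^*}\Big|\;\le\;\frac{C(n,m)}{T}\,\log\frac{T}{\min_jp_j^*\cdot\min_{i,j}x^0_{ij}} .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a market with two buyers and two goods that satisfies Assumptions~\ref{as:1} and~\ref{as:2} and in which, starting from equal bids,
$\limsup_{T\to\infty}\frac{T}{\log T}\|p^T-p^*\|>0$.
\end{theorem}

\begin{theorem}\label{thm:linear}
Under Assumptions~\ref{as:1} and~\ref{as:2}, suppose that $x^*>0$ and that each $x_i^D(\cdot,B_i)$ is Lipschitz near $p^*$. Then $(x^t,p^t)\to(x^*,p^*)$ at a geometric rate.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

A \emph{profile} $(q,x,b,p)$ consists of personal prices $q_i>0$, the demands $x_i=x_i^D(q_i,B_i)$, the spending $b=qx$, and the totals $p_j=\sum_ib_{ij}$. Its \emph{velocity} is $v=\log(q/p)$. The equilibrium is a profile with velocity $0$. \emph{Round $t$} is the profile $(q^t,x^t,b^{t+1},p^{t+1})$, and its velocity is $v^t=\log(x^{t+1}/x^t)$.

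We compare a profile with a \emph{reference} profile, whose entries carry bars. Put
\[
w=\log(q/\bar q),\qquad u=\log(p/\bar p),\qquad\text{so that}\qquad v-\bar v=w-u .
\]
The next lemma is our only use of Assumption~\ref{as:2}.

\begin{lemma}\label{lem:threshold}
If $\theta\ge0$ and $S=\{e:w_e>\theta\}$, then $\ee^{-\theta}b(S)\le\bar b(S)$. If $\theta\le0$ and $S=\{e:w_e<\theta\}$, then $\ee^{-\theta}b(S)\ge\bar b(S)$.
\end{lemma}
\begin{proof}
The second statement is the first with the profiles exchanged. For the first, consider one buyer, and change her prices from $\bar q$ to $\ee^\theta\bar q$, then to $\min\{q,\ee^\theta\bar q\}$, and then to $q$. The first change is equivalent to a budget cut, so no demand rises. The second lowers prices outside $S$ only, so no demand in $S$ rises. At this point she spends at most $\ee^\theta\bar b(S)$ on $S$. The third change raises prices in $S$ only. Her spending outside $S$ does not fall, so her spending on $S$ does not rise.
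\end{proof}

\paragraph{Asymptotic conventions}
We argue by contradiction along a sequence of instances with $n$ and $m$ fixed. All quantities, including $T$, depend on the instance. The symbols $O$, $o$ and $\ll$ refer to this sequence and are uniform over rounds. We pass to subsequences freely; in particular, sets of edges may be taken to be constant. Given a scale $H\ge\log2$, a quantity is \emph{negligible} if it is at most $\ee^{-\Gamma}$ for some $\Gamma\gg H$. We write $\eps$ for negligible quantities, which may change from line to line. Note that $\ee^{O(H)}\eps$ is negligible.

\begin{lemma}\label{lem:collapse}
Suppose that $b_f\le \ee^{w_f+O(H)}+\eps$ for every edge $f$. If $\bar b_e\ge\ee^{-O(H)}$, then $w_e\ge-O(H)$.
\end{lemma}
\begin{proof}
Otherwise we may assume that each $w_f/H$ is bounded below or tends to $-\infty$, and that $e$ is of the second kind. Choose a negative $\theta=-O(H)$ such that $S=\{f:w_f<\theta\}$ consists of the edges of the second kind. Then $b(S)$ is negligible, whereas Lemma~\ref{lem:threshold} gives $b(S)\ge\ee^\theta\bar b_e\ge\ee^{-O(H)}$.
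\end{proof}

The \emph{depth} of an edge is $h_e^t=\log(1/x_e^t)\ge0$. Very deep edges may move quickly, but they carry almost no money. We therefore study periods in which they are well separated from the rest.

\begin{definition}
Let $T\to\infty$ and $H\ge\log T$. Let $A\subseteq E$ contain an edge of every good, and put $D=E\setminus A$. An interval of rounds $I\subseteq[0,T)$ is \emph{separated} for $A$ at scale $H$ if, for all $t\in I$ and $e\in A$,
\[
\log x^t_e,\ \log b_e^{t+1},\ \log p^*_e\ \text{ are } O(H),\qquad\text{and}\qquad b^{t+1}(D)+b^*(D)\le\eps .
\]
\end{definition}

In this case $q_e^t$, $p_e^{t+1}$ and $x_e^{t+1}$ also have logarithms $O(H)$ on $A$, and $T\eps$ is negligible. \emph{From now on, norms are taken over $A$.} The \emph{speed} in round $t$ is $\rho_t=\|v^t\|$, and we put $\hr_t=\rho_t+1/T$. The following lemma, proved in Section~\ref{sec:key}, is the heart of the argument.

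\begin{lemma}\label{lem:key}
Let $I=[t_0,t_1)$ be separated for $A$ at scale $H$.
\begin{enumerate}
\item[(a)] If round $t\in I$ is compared with the equilibrium or with a round of $I$, then $\|u\|+\|w\|=O(\|v^t-\bar v\|)+\eps$.
\item[(b)] $\sum_{t\in I}\rho_t=O(H)$.
\item[(c)] $\hr_t=O(\hr_s)$ for $s\le t$ in $I$.
\item[(d)] If $\|h^{t_0}\|=o(H)$, then $h_e^{t_1}=o(H)$ for each $e\in A$ with $\log(1/b_e^*)=o(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda$ be the logarithm on the right-hand side, and let $Q=T\max_j|\log(p^T_j/p_j^*)|$. If the theorem is false, there is a sequence of instances with $Q\gg\Lambda$. Let $E_+$ be the set of edges with $\log(1/b_e^*)=O(\Lambda)$. We may assume $\log(1/b_e^*)\gg\Lambda$ for all other edges. Every good has an edge in $E_+$.

Take the equilibrium as the reference. Then $b_f^{t+1}\le\ee^{w_f}$, so Lemma~\ref{lem:collapse} at scale $\Lambda$ gives
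\begin{equation}\label{eq:fall}
\min\{x_e^{t+1},p_e^{t+1}\}\ge b_e^{t+1}\ge\ee^{-O(\Lambda)}x_e^t\qquad(e\in E_+).
\end{equation}
Hence $Q=O(T^2\Lambda)$, and so $T\to\infty$.

Call a set $A\supseteq E_+$ a \emph{candidate} if, along a subsequence, there are a time $t_0\le(1-|A|/N)T$ and a scale $H$ with $\Lambda\ll H\ll Q$ such that
\[
h_e^{t_0}\ll H\ \ (e\in A),\qquad h_e^{t_0}\gg H\ \ (e\notin A),\qquad \log(1/b_e^*)\gg H\ \ (e\notin E_+).
\]
The set $E$ is a candidate, with $t_0=0$. Fix a candidate $A$ of least size. Put $z^t=p^*x^t$, and choose $\Gamma\gg H$ with $z^{t_0}(D)+Tb^*(D)\le\ee^{-2\Gamma}$.

\begin{claim}\label{clm}
Let $H\le H'\ll\Gamma$. Let $t_1$ be the first time in $[t_0,T]$ with $\|h^{t_1}\|>H'$, or $T$ if there is none. Then $z^{t_1}(D)\le\ee^{-\Gamma}$, and $[t_0,t_1-1)$ is separated at scale $H'$. If this interval is nonempty, then $[t_0,t_1)$ is separated too.
\end{claim}
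\begin{proof}
Let $t'$ be the first time in $[t_0,t_1]$ with $z^{t'}(D)>\ee^{-\Gamma}$, or $t_1$ if there is none. Compare a round $t\in[t_0,t')$ with the equilibrium, and put $\theta_t=\max\{0,\max_{e\in A}w_e\}$ and $\omega_t=\|u\|$. Both are $O(H')$, the first because $w=\log(b^{t+1}/z^t)$ and the second by \eqref{eq:fall}. The edges with $w_e>\theta_t$ lie in $D$, so Lemma~\ref{lem:threshold} gives
\[
b^{t+1}(D)\le\ee^{\theta_t}\big(z^t(D)+b^*(D)\big),\qquad z^{t+1}(D)\le\ee^{\theta_t+\omega_t}\big(z^t(D)+b^*(D)\big).
\]
Thus $b^{t+1}(D)$ is negligible. Since $b^{t+1}=p^{t+1}x^{t+1}$, the interval $[t_0,t'-1)$ is separated. By Lemma~\ref{lem:key}(a,b) on that interval, and the bound above for the last round, $\sum_{t_0\le t<t'}(\theta_t+\omega_t)=O(H')$. Therefore $z^{t'}(D)\le\ee^{O(H')-2\Gamma}\le\ee^{-\Gamma}$, and $t'=t_1$.

For the last assertion, compare round $t=t_1-1$ with round $t-1$. We have $b_f^{t+1}\le\ee^{w_f}q_f^{t-1}\le\ee^{w_f+O(H')}$ on $A$, and $b^{t+1}(D)$ is negligible. By Lemma~\ref{lem:collapse}, $q_e^t$ is at least $\ee^{-O(H')}$ on $A$, and hence so is $b_e^{t+1}$.
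\end{proof}

First use the claim with $H'=H$, and suppose that $t_1-t_0<T/N$ along a subsequence. Then $t_1<T$, so $A'=\{e\in A:h_e^{t_1}=o(H)\}$ is a proper subset of $A$. We may assume that the other edges of $A$ have depth $\Omega(H)$. The edges of $D$ have depth at least $\Gamma-\Lambda$. By Lemma~\ref{lem:key}(d) on $[t_0,t_1-1)$ and by \eqref{eq:fall}, $A'\supseteq E_+$. So $A'$ is a candidate, with time $t_1$ and a suitable scale $o(H)$. This contradicts the choice of $A$.

Hence $t_1-t_0\ge T/N$. By Lemma~\ref{lem:key}(b), some round $s\in[t_0,t_1-1)$ has $\hr_s=O(H/T)$.

Now use the claim with $H\ll H'\ll\Gamma$, and let $t_1'\ge t_1$ be the resulting time. The interval $[t_0,t_1')$ is separated, so Lemma~\ref{lem:key}(c) gives $\rho_t=O(H/T)$ for $s\le t<t_1'$. It follows that $\|h^{t_1'}\|=O(H)\ll H'$, which forces $t_1'=T$. Lemma~\ref{lem:key}(a), applied to round $T-1$ and the equilibrium, now gives $Q=O(H)$. This contradicts $H\ll Q$.
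\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Compare a round $t\in I$ with the equilibrium or with a round of $I$, and write $b=b^{t+1}$. For $\theta\ne0$, let $\chi_\theta(a)$ be $1$ if $0<\theta<a$, be $-1$ if $a<\theta<0$, and be $0$ otherwise. Then $a=\int\chi_\theta(a)\,d\theta$. Lemma~\ref{lem:threshold} and the definition of $u$ give
\begin{equation}\label{eq:two}
\ip{\chi_\theta(w)}{\ee^{-\theta}b-\bar b}\le0,\qquad
\ip{\chi_\theta(u)}{\ee^{-\theta}b-\bar b}=\sum_j|\chi_\theta(u_j)|\,\bar p_j\,|\ee^{u_j-\theta}-1|\ge0 .
\end{equation}
Put $c_\theta=\chi_\theta(w)-\chi_\theta(u)$. Its entries lie in $\{0,\pm1\}$, its nonzero entries have the signs of the corresponding entries of $v^t-\bar v$, and $\int c_\theta\,d\theta=v^t-\bar v$.

\begin{proof}[Proof of part (a)]
Put $a=\|v^t-\bar v\|=O(H)$. The set of $\theta$ for which $c_\theta$ is nonzero on $A$ has measure at most $Na$. So $c_\theta$ vanishes on $A$ for some $\theta$ of each sign with $|\theta|\le Na+\eps$. For these $\theta$, the two inner products in \eqref{eq:two} differ by $\eps$, so every term of the sum is negligible. Hence $|u_j|\le Na+\eps$ for all $j$. Finally, $w=u+v^t-\bar v$.
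\end{proof}

\paragraph{Two routes through a round}
A \emph{path} is a polygonal curve $\xi$ in $\RR^A$ whose derivative $c$ on each segment is a direction. We write $z=\ee^\xi$. We describe two paths from $\log(\bar qx^t)=\log b-w$ to $\log(\bar px^{t+1})=\log b-u$. Both are defined on $E$ and then restricted to $A$, omitting the stretches where they stand still. By (a), both have length $O(\|v^t-\bar v\|)+\eps$.

The \emph{long route} first moves along $\chi_\theta(w)$ for time $|d\theta|$, with $\theta$ running from $+\infty$ to $0$ and then from $-\infty$ to $0$. This takes it to $\log b$. It then moves along $-\chi_\theta(u)$, with $\theta$ running from $0$ to $+\infty$ and then from $0$ to $-\infty$. It has at most $2N$ segments, each with a direction $\pm\mathbf 1_S$. On the coordinates being moved, $z=\ee^{-\theta}b$. By \eqref{eq:two},
\begin{equation}\label{eq:long}
\ip{c}{z-\bar b}\le\eps\qquad\text{everywhere on the long route.}
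\end{equation}
The error term comes from $D$, and it vanishes if $A=E$.

The \emph{short route} moves along $c_\theta$ for time $d\theta$, with $\theta$ increasing. It is monotone in every coordinate. By \eqref{eq:two}, its direction $c=c_\theta|_A$ satisfies
\begin{equation}\label{eq:short}
\ip{c}{\ee^{-\theta}b-\bar b}\le\eps,\qquad |\theta|\le\|u\|+\|w\| .
\end{equation}

\paragraph{The velocity changes slowly}
We use the following fact, proved in Section~\ref{sec:linear}.

\begin{lemma}\label{lem:linear}
For each $d$ there is $K_d$ such that, for every positive diagonal $d\times d$ matrix $Z$, there is a $K_d$-Lipschitz convex function $\psi:\RR^d\to[0,\infty)$ with $\psi(0)=0$ and the following property: $\partial_c\psi(\zeta)\le-1$ for every direction $c$ with $\ip{c}{Z\zeta}<0$.
\end{lemma}

For an interval $J\subseteq I$, let $L(J)=\sum_{t\in J}\rho_t$. Let $G(J)$ be the logarithm of the ratio of $\hr$ in the last round of $J$ to $\hr$ in the first.

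\begin{lemma}\label{lem:blocks}
We have $\hr_t=O(\hr_{t-1})$ whenever $t-1,t\in I$, and $G(J)\le O(1+L(J))$. Moreover, $J$ can be cut into $O(1+L(J)+\max\{0,-G(J)\})$ intervals, called blocks, with the following property. In a block starting at $s$, we have $\hr_t\ge\hr_s/2$ throughout, and the total variation of $v^t$ is $O(\hr_s)$.
\end{lemma}
\begin{proof}
All implied constants in this proof depend only on $N$. Take the long route of round $t$ with round $t-1$ as the reference, so that $\bar b=b^t$. In the coordinates $\zeta=\xi-\log b^t$, it runs from $v^{t-1}$ through $\log(b^{t+1}/b^t)$ to $v^t$. By \eqref{eq:long}, at the end of each segment some moved coordinate has $c_e\zeta_e\le\eps$. So the length of a segment is at most $\eps$ plus the value of $\|\zeta\|$ at its start. It follows that
\begin{equation}\label{eq:step}
\|\zeta\|=O(\rho_{t-1})+\eps\qquad\text{on the whole route.}
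\end{equation}
In particular, $\hr_t=O(\hr_{t-1})$.

Next let $\sigma>0$ be a small constant, and suppose that $\sum_{s\le t<s'}\rho_t\le\sigma$. Concatenate these routes for $t=s+1,\dots,s'$, and let $V$ be their total length. Put $Z=\operatorname{diag}(b^{s+1}|_A)$ and, on the route of round $t$, put $\tilde\zeta=Z^{-1}b^t(\ee^\zeta-1)$. By \eqref{eq:step}, $\zeta=O(\sigma)$ and $b^t/b^{s+1}=1+O(\sigma)$ on $A$. So $\tilde\zeta$ has derivative $c+O(\sigma)$.

Along a segment, $\ip{c}{Z\tilde\zeta}=\ip{c}{z-b^t}$ increases at rate $z[c]\ge\ee^{-O(H)}$ and is at most $\eps$. It is therefore negative except on a piece of negligible length. Outside these pieces, the function $\psi(\tilde\zeta)$ of Lemma~\ref{lem:linear} decreases at rate at least $1/2$, if $\sigma$ is small enough. Between rounds $t$ and $t+1$, the point $\tilde\zeta$ jumps by $O((\rho_{t-1}+\eps)\rho_t)$, and $\rho_t\le\rho_s+V$. Hence
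\[
V/2\le O(\rho_s)+O(\sigma)(\rho_s+V)+\eps .
\]
Fix $\sigma$ so small that this gives $V=O(\hr_s)$. Note that $V$ bounds the total variation of $v^s,\dots,v^{s'}$.

Now form the blocks greedily. After a block starts at $s$, the next starts at the first $s'>s$ for which $\sum_{s\le t<s'}\rho_t>\sigma$ or $\hr_{s'}<\hr_s/2$. The blocks have the stated property. The first reason applies $k_1\le L(J)/\sigma$ times, and each time $\hr_{s'}=O(\hr_s)$. If there are $k_2$ other cuts, then $G(J)\le O(k_1+1)-k_2\log2$. This proves the remaining assertions.
\end{proof}

\paragraph{Strict paths}
Given $y\in\RR^A_{\ge0}$, call a point of a path \emph{$\kappa$-bad} if $\ip{c}{z-y}>-\kappa z[c]$. A sequence of paths of lengths $\ell\to\infty$ is \emph{strict for $y$} if, for every positive sequence $\kappa\to0$, the $\kappa$-bad points have total length $o(\ell)$.

\begin{lemma}\label{lem:strict}
Let $J=[t',t'')\subseteq I$ satisfy $L=L(J)\to\infty$ and $-G(J)\le O(L)$. Let the reference be the equilibrium or a round of $I$, with $|J|\,\|\bar v\|=o(L)$. Then, along a subsequence, there is a path of length $\Theta(L)$ from $\log(\bar px^{t'})$ to $\log(\bar px^{t''})$ that is strict for $y=\bar b|_A$.
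\end{lemma}
\begin{proof}
We may assume that the probability measures $L^{-1}\sum_{t\in J}\rho_t\delta_{\rho_t}$ converge on $[0,\infty]$. Let $\tau\to0$ so slowly that the mass of $[0,\tau]$ tends to the mass of the limit at $0$. Then
\begin{equation}\label{eq:tau}
\sum_{t\in J:\ \tau<\rho_t\le\tau'}\rho_t=o(L)\qquad\text{for every sequence }\tau'\to0 .
\end{equation}
Put $z^t=\bar px^t$. In round $t$, go from $\log z^t$ to $\log(\bar qx^t)$ by adding $\bar v$ one coordinate at a time. Then take the long route if $\rho_t>\tau$, and the short route otherwise. The total length is $\Theta(L)$. The additions of $\bar v$, and the rounds with $\rho_t<\|\bar v\|$, contribute $o(L)$ and can be ignored. Fix $\kappa\to0$.

\emph{Long routes.} On a segment with $c=\pm\mathbf 1_S$, \eqref{eq:long} shows that the bad points have $y(S)/z(S)=1+O(\kappa+\eps)$. Since $\log z(S)$ moves at unit speed, they have length $O(\kappa+\eps)$. So the rounds with $\rho_t>\sqrt\kappa$ contain bad length $O(\sqrt\kappa L)+\eps$. The other long routes have total length $o(L)$, by \eqref{eq:tau}.

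\emph{Short routes.} Fix a direction $c$, and let $\mu_t$ be the time that the short route of round $t$ spends moving along $c$. By monotonicity,
\begin{equation}\label{eq:mu}
\mu_t\le c_ev_e^t+\|\bar v\|\qquad\text{whenever $c_e\ne0$ and $\mu_t>0$.}
\end{equation}
Call round $t$ bad if $\|\bar v\|\le\rho_t\le\tau$ and its short route has a bad point with direction $c$. In such a round, both $z$ and $\ee^{-\theta}b$ equal $(1+O(\tau+\eps))z^t$ on $A$. With \eqref{eq:short}, this gives
\begin{equation}\label{eq:band}
|\ip{c}{z^t-y}|\le\kappa'z^t[c],\qquad\text{where }\kappa'=O(\kappa+\tau+\eps).
\end{equation}

Fix $\eta\in(0,1)$. Lemma~\ref{lem:blocks} cuts $J$ into $O(L)$ blocks. Cut each block, with first round $s$, into $O(1/\eta)$ intervals on which $v^t$ varies by at most $\eta\hr_s$. There are two kinds of interval.

In the first kind, $c_ev_e^t\le0$ for some round $t$ and some $e$ with $c_e\ne0$. Then $\mu_t\le2\eta\hr_t+\|\bar v\|$ throughout the interval, by \eqref{eq:mu}.

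In the second kind, $c_ev_e^t>0$ for all such $t$ and $e$. Let $r\le r'$ be the first and last bad rounds of the interval, and put $M=\min_{c_e\ne0}c_e\log(z_e^{r'}/z_e^r)\ge0$. By \eqref{eq:band},
\[
\tanh(M/2)\,(z^r[c]+z^{r'}[c])\le\ip{c}{z^{r'}-z^r}\le\kappa'(z^r[c]+z^{r'}[c]).
\]
So $M=O(\kappa')$. By \eqref{eq:mu}, $\sum_{r\le t\le r'}\mu_t\le M+(r'-r)\|\bar v\|+2\tau$.

Summing over all intervals, the bad length in direction $c$ is $O(\eta L)+O(\kappa'L/\eta)+o(L)$. As $\eta$ is arbitrary, it is $o(L)$.
\end{proof}

The next lemma, proved in Section~\ref{sec:loops}, limits where a strict path can end.

\begin{lemma}\label{lem:loops}
Consider a sequence of paths of lengths $\ell\to\infty$ that is strict for $y\ge0$, and numbers $\lambda>0$. Suppose that $(\xi^{\rm end}-\xi^{\rm start})/\ell\to d\le0$, and that the values of each $\log(z_e+\lambda)$ at the two ends differ by $o(\ell)$. Then, along a subsequence, $\ip dy=o(\lambda)$, and some point of the path has a coordinate $z_e=o(\lambda)$.
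\end{lemma}

Taking $\lambda$ to be the least value of any $z_e$ on the path, we obtain:
\begin{equation}\label{eq:noloop}
\text{a strict sequence of paths cannot have }\ \|\xi^{\rm end}-\xi^{\rm start}\|=o(\ell).
\end{equation}

\begin{proof}[Proof of parts (b)--(d)]
Since $1/T\le\hr_t=O(H)$, we always have $|G(I)|=O(H)$.

(b) If $L(I)\gg H$, apply Lemma~\ref{lem:strict} to $I$ and the equilibrium. The two ends of the path are at distance $O(H)$, which contradicts \eqref{eq:noloop}.

(c) Let $k=2^{2^N}$, and suppose that $\hr_t=R^k\hr_s$ with $R\to\infty$. For $0\le l\le k$, let $s_l$ be the last round in $[s,t]$ with $\hr_{s_l}\le R^l\hr_s$. By Lemma~\ref{lem:blocks}, $\hr_{s_l}=\Theta(R^l\hr_s)$. Put $X^l=x^{s_l+1}$, and color each pair $l<l'$ with the set $\{e\in A:X_e^{l'}\ge X_e^l\}$.

Assign to each index the set of colors of the pairs that end at it. By the pigeonhole principle, two indices $l_2<l_3$ receive the same set. So there is $l_1<l_2$ such that $(l_1,l_2)$ and $(l_2,l_3)$ have the same color. That is, $X_e^{l_2}$ lies between $X_e^{l_1}$ and $X_e^{l_3}$ for every $e\in A$.

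Take round $s_{l_1}$ as the reference, and let $J=(s_{l_2},s_{l_3}]$. Every round $r\in J$ has $\hr_r>R\hr_{s_{l_1}}$, so $\|\bar v\|=o(\rho_r)$. Also $G(J)\to\infty$, so $L(J)\to\infty$ by Lemma~\ref{lem:blocks}. Lemma~\ref{lem:strict} gives a path from $\log(\bar pX^{l_2})$ to $\log(\bar pX^{l_3})$ that is strict for $y=\bar pX^{l_1}$. Close it up by returning to the start one coordinate at a time. Each added segment moves some $z_e$ towards $y_e$ without passing it, so it has $\kappa$-bad length $O(\kappa)$. The closed path is therefore strict, which contradicts \eqref{eq:noloop}.

(d) Suppose that $h_e^{t_1}=\Omega(H)$ along a subsequence. Then $L(I)=\Theta(H)$ by (b), and Lemma~\ref{lem:strict} applies to $I$ and the equilibrium. The displacement of the path is $h^{t_0}-h^{t_1}$, so we may assume that its normalized limit $d$ exists, with $d\le0$ and $d_e<0$. Take $\lambda=b_e^*$. At both ends $z\le1$, so each $\log(z_f+\lambda)$ is $o(H)$ there. Lemma~\ref{lem:loops} gives $|d_e|\,b_e^*\le|\ip d{b^*}|=o(b_e^*)$, a contradiction.
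\end{proof}

\subsection{Proof of Lemma~\ref{lem:linear}}\label{sec:linear}

Order the diagonal of $Z$ as $z_1\ge\dots\ge z_d$. Write $(\xi,\zeta)=\ip\xi{Z\zeta}$, and measure distances with this inner product. A \emph{step} replaces $\xi$ by $\xi+\lambda c$, where $c$ is a direction, $\lambda\ge0$ and $(c,\xi+\lambda c)\le1$. Let $\mathcal R$ be the set of points reachable from $0$ by finitely many steps. We show below that $Z\mathcal R$ is bounded in terms of $d$ alone.

Granting this, $\psi(\zeta)=\sup_{\xi\in\mathcal R}(\xi,\zeta)$ is convex, nonnegative and $K_d$-Lipschitz. Suppose that $\zeta'=\zeta+\lambda c$ with $\lambda>0$ and $(c,\zeta')\le0$. From any $\xi\in\mathcal R$, at most one step along $-c$ reaches a point $\xi'\in\mathcal R$ with $(-c,\xi')\ge1$. Then
\[
(\xi',\zeta)=(\xi',\zeta')+\lambda(\xi',-c)\ge(\xi,\zeta')+\lambda .
\]
So $\psi(\zeta')\le\psi(\zeta)-\lambda$, which gives the lemma.

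In the rest of the proof, $C$ denotes constants that depend only on $d$. It suffices to show that $(\xi,\xi)\le C/z_d$ on $\mathcal R$. Indeed, this gives $|z_d\xi_d|\le C$. After the last coordinate is deleted, the steps obey the same rule with $1+C$ in place of $1$, so we can rescale and use induction on $d$.

Let $\beta_1=1$ and $\beta_{k+1}=2\beta_k^2$. A \emph{frame} consists of a set $P\subseteq\{1,\dots,d\}$ and integer vectors $c_k$, $k\in P$, such that the first nonzero entry of $c_k$ is in position $k$ and $\|c_k\|\le\beta_k$. There are at most $C$ frames. Let $F$ be the span of a frame, and let $F_{-k}$ be the span without $c_k$. The vectors $c_l$ with $l\le k$ remain independent when restricted to the first $k$ coordinates, and the others vanish there. Hence, for any direction $c$,
\begin{equation}\label{eq:frame}
\dist(c_k,F_{-k})^2\ge z_k/C,\qquad |(c,c_k)|\le Cz_k .
\end{equation}
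If $c\notin F$, then Gaussian elimination without division yields an index $f\notin P$ and a vector $c_f\in\mu c+F$ that extends the frame. Here $\mu$ is an integer with $1\le|\mu|\le C$.

Put $\nu(P)=\sum_{k\in P}2^k$. For a large constant $M$, define
\[
a_P=\sum_{k\in P}\frac{M^{\nu(P\cap[k,d])}}{z_k},\qquad V(\xi)=\max_{\text{frames}}\big(\dist(\xi,F)^2+a_P\big).
\]
Removing $k$ from $P$ affects only the terms with index at most $k$. Also $2^f>\sum_{l<f}2^l$. Therefore, for $k\in P$ and $f\notin P$,
\begin{equation}\label{eq:a}
a_P-a_{P\setminus\{k\}}\le d\,M^{\nu(P)}/z_k,\qquad a_{P\cup\{f\}}-a_P\ge M^{\nu(P)+1}/z_f .
\end{equation}

We claim that steps do not increase $V$. Suppose that $(c,\xi)\le1$, and take any frame that attains the maximum at $\xi$. Write $\xi=\xi^\perp+\sum_k\lambda_kc_k$ with $\xi^\perp$ orthogonal to $F$. The derivative of this frame's term along $c$ is $2(c,\xi^\perp)$, which is zero if $c\in F$. So let $c\notin F$.

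Comparing with the frame without $c_k$ gives $\lambda_k^2\dist(c_k,F_{-k})^2\le a_P-a_{P\setminus\{k\}}$. By \eqref{eq:frame} and \eqref{eq:a}, it follows that $|(c,\xi-\xi^\perp)|\le CM^{\nu(P)/2}$. Hence
\[
(c,\xi^\perp)\le1+CM^{\nu(P)/2}.
\]
Comparing with the frame extended by $c_f$ gives $(c_f,\xi^\perp)^2/\dist(c_f,F)^2\ge a_{P\cup\{f\}}-a_P$. Hence
\[
|(c,\xi^\perp)|\ge M^{(\nu(P)+1)/2}/C .
\]
If $M$ is large in terms of $d$, these two bounds force $(c,\xi^\perp)<0$. This proves the claim. On $\mathcal R$ we now have $(\xi,\xi)\le V(\xi)\le V(0)\le C/z_d$, with $C$ depending also on our choice of $M=M(d)$. \qed

\subsection{Proof of Lemma~\ref{lem:loops}}\label{sec:loops}

Choose a point of the path uniformly by length, so that $c$, $z$ and $g=\ip c{z-y}$ are random variables. For the piecewise smooth Lipschitz functions $\psi$ of $\xi$ used below,
\begin{equation}\label{eq:mean}
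\EE\,\partial_c\psi=\big(\psi(\xi^{\rm end})-\psi(\xi^{\rm start})\big)/\ell .
\end{equation}
Strictness says that $\limsup\Pr(g>-\kappa z[c])$ tends to $0$ as the constant $\kappa$ tends to $0$. We may assume that the law of $c$ converges. Let $\mathcal C$ be the support of the limit, and note that its mean is $d$. Rescale $z$, $y$ and $\lambda$ by a common factor so that
\[
\lambda+\max_{c\in\mathcal C}|\ip cy|=1 .
\]

\paragraph{Step 1: $z[c]$ is bounded in probability.}
Sort the coordinates as $z_{(1)}\ge z_{(2)}\ge\cdots$. Let $r$ be the first rank at which $c$ is nonzero, so that $z_{(r)}\le z[c]\le Nz_{(r)}$. If the assertion fails, take the least $k$ for which $z[c]\mathbf 1_{r=k}$ is not bounded in probability. Along a subsequence there are $M\to\infty$ and a constant $a>0$ with $\Pr(r=k,\ z_{(k)}\ge M)\ge a$.

Let $\psi=\log(M+\sum_{l\ge k}z_{(l)})$. As $M\ge N\lambda$, the hypothesis on the ends and \eqref{eq:mean} give $\EE\,\partial_c\psi\to0$. Always $|\partial_c\psi|\le1$. The sum in $\psi$ is a minimum over sets of a fixed size, so $\partial_c\psi$ is at most the derivative computed with the current ranking held fixed. Thus
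\[
\partial_c\psi\le \frac{z[c]}M\quad\text{if }r<k,\qquad\qquad
\partial_c\psi\le\frac{g+\ip cy}{M+\sum_{l\ge k}z_{(l)}}\quad\text{if }r\ge k .
\]
By the choice of $k$, the event $r<k$ contributes at most $o(1)$ to the mean. With probability $1-o(1)$ we have $g\le0$ and $c\in\mathcal C$, and then the second bound is at most $1/M$. For a small constant $\kappa>0$, with probability at least $a/2$ we have in addition $r=k$, $z_{(k)}\ge M$ and $g\le-\kappa z[c]$. The second bound is then at most $1/M-\kappa/(N+1)$. So $\limsup\EE\,\partial_c\psi<0$, a contradiction.

\paragraph{Step 2: $g\to0$ in probability.}
We may assume that the law of $z$ converges on $[0,\infty]^A$. Fix a large constant $M$, and let $M'\to\infty$ slowly. Let $\phi(a)=\min\{a,M\}$ for $a\le M'$, let $\phi(a)=0$ for $a\ge2M'$, and interpolate linearly. The function $\psi=\min\{M,\sum_e\phi(z_e)\}$ is bounded and is $O(M)$-Lipschitz in $\xi$. So $\EE\,\partial_c\psi\to0$.

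Let $\mathcal G$ be the event that $\psi<M$, $z[c]<M'$, $c\in\mathcal C$ and $g\le0$. The last three conditions hold with probability $1-o(1)$. If $\psi=M$, then some $z_e$ lies in $[M/N,2M']$. Since $M'$ grows slowly, $\Pr(\mathcal G)\ge1-\eta_M-o(1)$, where $\eta_M\to0$ as $M\to\infty$.

On $\mathcal G$ we have $\partial_c\psi=\ip cz$, and where $\psi=M$ we have $\partial_c\psi\le0$. Hence $\EE[\ip cz\mathbf 1_{\mathcal G}]\ge-o(1)$. Using $d\le0\le y$, we obtain
\[
\EE[g\mathbf 1_{\mathcal G}]\ge-\ip dy-\eta_M-o(1)\ge-\eta_M-o(1).
\]
As $g\le0$ on $\mathcal G$ and $M$ is arbitrary, $g\to0$ in probability.

\medskip
By strictness, $z[c]\to0$ in probability. So $\ip cy=\ip cz-g\to0$ in probability, which means that $\ip cy\to0$ for each $c\in\mathcal C$. Therefore $\lambda\to1$ and $\ip dy\to0$, and both conclusions follow. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{The market}
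Let $\epsilon_k=10^{-100^k}$ for $k\ge1$. Define $\gamma(0)=0$, $\gamma(\epsilon_k^{1/2})=\epsilon_k$ and $\gamma(\epsilon_k^{1/10})=2\epsilon_k$, and interpolate linearly. For $x>\epsilon_1^{1/10}$, let $\gamma'(x)=1/(100(1+x))$. Then $\gamma$ is continuous, and $0<\gamma'(x)\le1/(100(1+x))$ wherever the derivative exists. Both buyers have budget $1$, and
\[
U_1=\sqrt{x_{11}+f_1(x_{12})},\qquad U_2=\sqrt{x_{22}+f_2(x_{21})},
\]
where $f_i(0)=0$, $f_1'=\ee^{-4\gamma}$ and $f_2'=\ee^{-\gamma}$. Assumption~\ref{as:1} holds.

Buyer 1 demands $x_{12}=\min\{B/p_2,(f_1')^{-1}(p_2/p_1)\}$, where the inverse is read as $0$ if $p_2\ge p_1$. This is nondecreasing in $B$ and $p_1$. Since $xf_1'(x)$ is increasing, her remaining money $B-p_2x_{12}$ is nondecreasing in $B$ and $p_2$. The same holds for buyer 2, so Assumption~\ref{as:2} is satisfied. The equilibrium prices are $(1,1)$.

\paragraph{The dynamics}
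Put $\alpha=b_{12}$, $\beta=b_{21}$ and $\delta=\alpha-\beta$. Then $p=(1-\delta,1+\delta)$. Let $S$ and $\Delta$ be the sum and the difference of $\log\frac\alpha{1-\alpha}$ and $\log\frac\beta{1-\beta}$. Both start at $0$. With $d=\log(p_1/p_2)$, $\gamma_1=\gamma(x_{12})$ and $\gamma_2=\gamma(x_{21})$, a round of PR gives
\begin{equation}\label{eq:SD}
S'=S-4\gamma_1-\gamma_2,\qquad \Delta'=\Delta+2d-(4\gamma_1-\gamma_2).
\end{equation}
In particular $S\le0$, so $\alpha+\beta\le1$.

We show by induction that $|\Delta|\le1$. Put $\mu=\max\{\alpha,\beta\}$. If $|\Delta|\le1$, then $|\delta|\le1/4$, $\mu\le5/8$ and $\min\{\alpha,\beta\}\ge\mu/\ee$. Since $|\Delta|=|\int_\beta^\alpha\frac{da}{a(1-a)}|$, and for given $\delta$ this is least when $\alpha+\beta=1$, we have
\[
2|d|\le|\Delta|\le8|\delta|/\mu\le4|d|/\mu .
\]
The signs of $d$ and $\Delta$ are opposite, and $|4\gamma_1-\gamma_2|\le\mu/10$. So $|\Delta'|\le(1-\mu/2)+\mu/10\le1$.

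It follows that $x_{12}$ and $x_{21}$ are both $\Theta(\ee^{S/2})$, and that $S$ decreases to $-\infty$. Let $\epsilon=\epsilon_k$ with $k$ large, and consider the rounds in which $\epsilon^{1/4}\le\ee^{S/2}\le\epsilon^{1/5}$. In these rounds $\gamma_1,\gamma_2\in[\epsilon,2\epsilon]$. So $S$ falls by at most $10\epsilon$ per round, and there are $R=\Omega(\epsilon^{-1}\log(1/\epsilon))$ such rounds. Each has $4\gamma_1-\gamma_2\ge2\epsilon$.

Sum the second equation in \eqref{eq:SD} over the later half of these rounds. Since $|\Delta|\le1$, some $t\ge R/2-1$ has $d^t\ge\epsilon/2$. For this $t$ we have $\log t/t=O(\epsilon)$, and the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:linear}}

Here the market and the initial bids are fixed. Take $A=E$, use the equilibrium as the reference, and concatenate the long routes. They pass through the points $z^t=p^*x^t$. The function $\Phi=\sum_e(z_e-b_e^*-b_e^*\log(z_e/b_e^*))$ has $\partial_c\Phi=\ip c{z-b^*}\le0$ by \eqref{eq:long}. As $b^*>0$, the point $z$ stays in a compact subset of the positive orthant.

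Along each segment, the second derivative of $\Phi$ is $z[c]=\Omega(1)$. So a segment of length $\lambda$ lowers $\Phi$ by $\Omega(\lambda^2)$. With at most $2N$ segments per round, we get
\[
\Phi(z^t)-\Phi(z^{t+1})=\Omega\big(\|\log(q^t/p^*)\|^2+\|\log(p^{t+1}/p^*)\|^2\big).
\]
Hence $q_i^t\to p^*$. For large $t$, the Lipschitz assumption gives $\Phi(z^t)=O(\|x^t-x^*\|^2)=O(\|\log(q^t/p^*)\|^2)$. So $\Phi(z^t)$ decays geometrically, and with it the errors in $x^t$ and $p^t$. \qed

\section{Markets without normal goods}\label{sec:inferior}

\begin{theorem}\label{thm:inferior}
There is a market with six buyers and six goods that satisfies Assumption~\ref{as:1} and the GS property, has a unique equilibrium, and has $p^t\not\to p^*$ for Lebesgue-almost all initial bids.
\end{theorem}

\begin{proof}
\emph{The utilities.} We use additive indirect utilities, as in Houthakker~\cite{Hou}. For $k\in\mathbb Z_6$, fix $s_k>0$ with $\sum_ks_k=1$, and $\sigma_k>0$. Define analytic functions $a_k$ on $(0,\infty)$ by $a_k(1)=s_k$ and
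\[
-ra_k'(r)/a_k(r)=\sigma_k(r):=\tfrac12+(\sigma_k-\tfrac12)\ee^{-(\log r)^2}.
\]
Put $V(\pi)=\sum_k\int_{\pi_k}^\infty a_k(r)\,dr/r$ and $W(x)=\min\{V(\pi):\ip\pi x\le1\}$, taking $\pi_k=\infty$ where $x_k=0$. The function $V$ is strictly convex and decreasing. So for $x\neq0$ the minimizer is unique, and it is characterized by
\begin{equation}\label{eq:share}
\pi_kx_k=a_k(\pi_k)\Big/\sum_la_l(\pi_l).
\end{equation}
The function $W$ is continuous and nondecreasing. For $x>0$, both $\pi$ and $W$ are analytic in $x$, by the implicit function theorem. Since $W(x)\le V(\pi)$ whenever $\ip\pi x\le1$, the demand at prices $p$ and budget $B$ is given by \eqref{eq:share} with $\pi=p/B$. The $a_k$ are decreasing, so this demand is GS.

Next, $W$ is not constant on any segment. Otherwise, the minimizer for the midpoint would be feasible, and hence optimal, for one endpoint, and \eqref{eq:share} would make the two points equal. In particular, $W$ is strictly increasing.

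For $\phi(B)=V(p/B)$ we have $B\phi'=\sum_ka_k$ and $B^2\phi''=\sum_k(\sigma_k(\pi_k)-1)a_k$. Either all $\sigma_k(\pi_k)\le1$, or some $\pi_k$ is at most a constant, and then $\sum_ka_k$ is bounded below. So $\phi''\le K(\phi')^2$ for a constant $K>0$, which makes $-\ee^{-K\phi}$ concave. Since $W(x)=\inf_{p>0}V(p/\ip px)$, the function $-\ee^{-KW}$ is concave. Hence $U=-\ee^{-2KW}$ is strictly concave, and it satisfies Assumption~\ref{as:1}.

Buyer $i\in\mathbb Z_6$ has budget $1$ and utility $U$, with good $i+k$ in position $k$. Then $p^*=\mathbf 1$ and $b^*_{i,i+k}=s_k$ form an equilibrium. It is unique. Indeed, at any other prices with the same sum, GS implies that the goods with $p_j>1$ attract no more money than at $p^*$.

\medskip\noindent\emph{The equilibrium is unstable.} The derivative of the PR map at $b^*$ splits into modes $\delta b_{i,i+k}=\omega^iy_k$, where $\omega^6=1$ and $\sum_ky_k=0$. The resulting change in the allocation is $\omega^i\tilde y_k$, where
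\[
\tilde y_k=y_k-s_k\omega^k\sum_l\omega^{-l}y_l .
\]
Put $\tau_k=1/(1+\sigma_k)$, which can be any number in $(0,1)$. Differentiating \eqref{eq:share} shows that the mode is mapped to
\begin{equation}\label{eq:mode}
y_k'=(1-\tau_k)\tilde y_k-\frac{s_k\tau_k}{\sum_ls_l\tau_l}\sum_l(1-\tau_l)\tilde y_l .
\end{equation}
Take $\omega=\ee^{\mathrm i\pi/3}$ and a small $\epsilon>0$. Let $s_0=s_1$ and $s_k=\eta$ for the other four indices. Let $\tau_0=\eta^2$, $\tau_1=2\epsilon\eta$, $\tau_{-1}=1-\eta$, and $\tau_k=\eta$ otherwise. As $\eta\to0$, the map \eqref{eq:mode} has a limit that preserves the vectors supported on $\{0,\pm1\}$. On these vectors it acts by $y_0'=\tilde y_0$ and $y_1'=(\tilde y_1-\epsilon\tilde y_0)/(1+\epsilon)$, where
\[
\begin{pmatrix}\tilde y_0\\ \tilde y_1\end{pmatrix}
=\frac12\begin{pmatrix}1+\omega&\omega-\bar\omega\\-1&1+\omega^2\end{pmatrix}\begin{pmatrix}y_0\\y_1\end{pmatrix}.
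\]
Its eigenvalues are the roots of
\[
(\lambda-1)\big(\lambda-\tfrac{\sqrt3}2\mathrm i\big)+\epsilon\lambda\big(\lambda-\tfrac34+\tfrac{\sqrt3}4\mathrm i\big).
\]
One root has real part $1+\epsilon/14+O(\epsilon^2)$. So for small $\epsilon$, and then small $\eta$, the derivative has an eigenvalue of modulus greater than $1$.

The determinant of the derivative is a rational function of $(s,\tau)$. If all $\tau_k$ equal $\tau$, each mode contributes $(1-\tau)^5|\sum_ks_k\omega^k|^2$, which is nonzero when $s_0>1/2$. After a small perturbation of our parameters, the derivative is therefore invertible as well.

We now argue as in \cite{LSJR}, using the center-stable manifold theorem \cite[Theorem III.7]{Shub}. It says that if a smooth local diffeomorphism has a fixed point with an eigenvalue of modulus greater than $1$, then the points whose forward orbits stay close enough to the fixed point lie in a $C^1$ submanifold of positive codimension. The PR map is analytic and its Jacobian is not identically zero, so preimages of null sets are null. Hence $b^t\not\to b^*$ for almost all $b^0$.

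\medskip\noindent\emph{The prices do not converge either.} It remains to show that $p^t\to\mathbf 1$ implies $b^t\to b^*$. Fix a buyer, and index goods by their positions. Put $w^t=\log q^t$ and $\alpha_k^t=\log(s_k/a_k(q_k^t))$. Then $\alpha^t_k$ is $w_k^t$ times a factor in a fixed interval $[\sigma_-,\sigma_+]\subset(0,\infty)$. Write $\osc$ for the largest coordinate minus the smallest.

From $x^t=b^t/p^t$ and \eqref{eq:share}, the vector $\alpha^t+w^t-\log p^t-\alpha^{t-1}$ has equal coordinates. Since $\ip{q^t}{x^t}=\ip{p^t}{x^t}$, we also have $\max_kw_k^t\ge-o(1)$ and $\min_kw^t_k\le o(1)$. Evaluating at the largest and smallest coordinates of $\alpha^t$ gives
\[
(1+1/\sigma_+)\osc\alpha^t\le\osc(\alpha^t+w^t)+o(1)\le\osc\alpha^{t-1}+o(1).
\]
So $\osc\alpha^t\to0$. Her next bids are proportional to $s_k\ee^{-\alpha_k^t}$, and therefore converge to $s$.
\end{proof}

\section{Conclusion}

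With GS utilities and normal goods, the worst-case price error of PR after $T$ rounds has order $\log T/T$ for fixed numbers of buyers and goods. With GS alone, the prices need not converge to equilibrium. We leave open how the best constant $C(n,m)$ grows, and whether the lazy dynamics for exchange markets in \cite{BDR,CCT25} satisfy a similar bound.

\end{document}
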